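# SELFEXTENSIONS IN TAME BLOCKS WITHOUT THE CLASSIFICATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdmann, Klász and Marczinzik showed that $\mathrm{Ext}^1(M,M)\neq0$ forces $\mathrm{Ext}^i(M,M)\neq0$ for all $i\geq1$ when $M$ is an indecomposable module over a Nakayama algebra or over certain group algebras, and when $M$ is a simple module in a tame block. We give short proofs of these theorems over an arbitrary field. For tame blocks, a single transfer argument replaces the classification by quivers and relations and the case analysis built on it. In degrees $i\geq3$ this argument applies to all indecomposable modules.

## Introduction

A basic problem in the cohomology of finite groups is to decide in which degrees the groups $\mathrm{Ext}^i_{KG}(M,N)$ can vanish; see [Ben, Ben2, Br] for background. Throughout, $K$ is an arbitrary field, groups are finite, and algebras and (left) modules have finite dimension over $K$. A module $M$ is *non-rigid* if $\mathrm{Ext}^1(M,M)\neq0$. Erdmann, Klász and Marczinzik asked the following in [EKM].

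**Question M 0.1.** *Does every non-rigid indecomposable $KG$-module $M$ satisfy $\mathrm{Ext}^i_{KG}(M,M)\neq0$ for all $i\geq1$?*

We give new proofs of their three main results [EKM, Theorems 0.2, 0.3 and 0.5], which read as follows.

**Theorem 0.2.** *The answer to Question M is yes in each of the following cases:*

1. *$K$ has characteristic $p$ and $G$ is a $p$-group;*
2. *$G$ is abelian;*
3. *$KG$ is periodic, that is, all its non-projective indecomposable modules are $\Omega$-periodic.*

**Theorem 0.3.** *A non-rigid indecomposable module $M$ over a Nakayama algebra $A$ satisfies $\mathrm{Ext}^i_A(M,M)\neq0$ for all $i\geq1$.*

**Theorem 0.4.** *A non-rigid simple module $S$ in a tame block of $KG$ satisfies $\mathrm{Ext}^i_{KG}(S,S)\neq0$ for all $i\geq1$.*

As in [EKM], blocks of finite representation type count as tame. The tame blocks are thus those with cyclic defect groups and, in characteristic 2, those with dihedral, semidihedral or generalised quaternion defect groups, see [E]. The Klein four group counts as dihedral.

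Theorem 0.4 is the hardest of the three, and the proof in [EKM] is the only earlier one known to us. It starts from Erdmann's classification [E] and the theory of hybrid algebras [ES]. It then computes syzygies at three types of vertices, adapts the computation to virtual arrows, and treats several exceptional families separately. We use none of this. Instead we transfer some cohomology classes from the defect group and show that a gap in any degree $n\geq3$ forces the module to have period at most 4. For such modules Tate duality excludes gaps. This also covers the quaternion case of Theorem 0.2, and it answers Question M for dihedral blocks (Remark 3.5). For Theorem 0.3 we replace the path counts of [EKM] by one minimal choice. Like [EKM], we rely on the classical theory of cyclic blocks.

The transfer argument is an elementary variant of the method of stable elements [CE, Chapter XII], which Linckelmann developed for blocks in [Lin, Lin2]. Detecting periodicity by a cohomology class is an idea from Carlson's theory of varieties, see [Ca] and [Ben2, Section 5.10]. Our classes are modelled on the generators of $H^*(M_{11},\mathbb F_2)$ in degrees 3, 4 and 5, see [BC].

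There are two related recent results, neither of which is used here. Cruz and Marczinzik [CM] answer Question M for the trivial module of every finite group. Marczinzik [Mar2] extends a consequence of Theorem 0.3, the infinite projective dimension of $M$, to certain uniserial modules over arbitrary quiver algebras.

## 1. Selfextensions over Nakayama algebras

We recall the standard description of the modules, see [AnFul, §32] or [ARS, Section IV.2]. Let $A$ be a connected Nakayama algebra with radical $J$ and $n$ simple modules. The indecomposable projectives $P_j$ can be indexed by the integers modulo $n$ so that $JP_j$ is a quotient of $P_{j+1}$. Following Gustafson [Gus], put
$$f(j)=j+\mathrm{length}(P_j)\qquad(j\in\mathbb Z).$$
Then $f$ is non-decreasing and $f(j+n)=f(j)+n$.

Every indecomposable module is uniserial and has the form
$$[a,b):=P_a/J^{b-a}P_a\qquad(a<b\leq f(a)),$$
where $(a,b)$ is unique up to adding a multiple of $(n,n)$. Its non-zero submodules are the $[x,b)$ with $a\leq x<b$. Its syzygy is $[b,f(a))$, read as zero if $b=f(a)$.

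The following description of extensions is familiar for quiver algebras. We include a proof that needs no splitting field.

**Lemma 1.1.** *Let $X=[a,b)$ and let $Y$ be indecomposable. Then $\mathrm{Ext}^1_A(X,Y)\neq0$ if and only if $Y\cong[c,d)$ for some $c,d$ with*
$$a<c\leq b<d\leq f(a).$$

*Proof.* The group is non-zero exactly when some map $g:\Omega X\to Y$ does not extend to $P_a$. A non-zero $g$ has image $[b,d)$ with $b<d\leq f(a)$, and then $Y\cong[c,d)$ with $c\leq b$. Conversely, these inequalities provide such a map $g$. So it suffices to show that $g$ extends if and only if $c\leq a$, that is, if and only if $Y$ has a submodule $Y'$ of length $l=d-a$.

If $h:P_a\to Y$ extends $g$, then $J^{b-a}h(P_a)=\mathrm{Im}(g)$ has length $d-b>0$. Hence $h(P_a)$ has length $l$.

Suppose that $Y'$ exists. It contains $\mathrm{Im}(g)$. It is injective over $A/J^l$, because its injective hull over that algebra is uniserial of length at most $l$. Since $\mathrm{Ker}(g)=J^lP_a$, we have an induced map $\Omega X/J^lP_a\to Y'$, and this extends to $P_a/J^lP_a$. □

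*Proof of Theorem 0.3.* We may assume that $A$ is connected. Call $[a,b)$ *long* if both it and its syzygy have length at least $n$, that is,
$$a+n\leq b\quad\text{and}\quad b+n\leq f(a).$$

(i) *A non-rigid module $[a,b)$ is long.* Lemma 1.1 gives $k\geq1$ with $a+kn\leq b$ and $b+kn\leq f(a)$.

(ii) *If $[a,b)$ is long, so is its syzygy $[b,f(a))$.* We have $b+n\leq f(a)$ and $f(a)+n=f(a+n)\leq f(b)$.

(iii) *If $X=[a,b)$ and $Y$ are long, then $\mathrm{Ext}^1_A(X,Y)\neq0$.* Write $Y=[c,d)$ with $a<c$, $b<d$ and $c$ as small as possible. Then $c-n\leq a$ or $d-n\leq b$. In the first case
$$c\leq a+n\leq b\quad\text{and}\quad d\leq f(c)-n=f(c-n)\leq f(a).$$
In the second case
$$c\leq d-n\leq b\quad\text{and}\quad d\leq b+n\leq f(a).$$
In both cases Lemma 1.1 applies.

By (i) and (ii), $M$ and all its syzygies are long. By (iii), $\mathrm{Ext}^i_A(M,M)\cong\mathrm{Ext}^1_A(\Omega^{i-1}M,M)\neq0$ for all $i\geq1$. □

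Statements (i) and (ii) appear in [Mar] and in [EKM, Section 1]. Step (iii) takes the place of the dimension estimates in [EKM, Theorem 1.5].

## 2. Group algebras

In characteristic zero there are no non-rigid $KG$-modules, so from now on $K$ has characteristic $p>0$.

Let $B$ be a block of $KG$ with cyclic defect group $D\neq1$, and let $N$ be the normaliser in $G$ of the subgroup of order $p$ of $D$. We use two classical facts. See [G] and [Al, Sections 17 and 19], and also [Fe, Chapter VII] and [Mi] for fields that are not splitting fields.

* **(a)** The Green correspondent $M'$ of a non-projective indecomposable $B$-module $M$ is an indecomposable module in a block $b$ of $KN$ with defect group $D$, and $\mathrm{Ext}^i_B(M,M)\cong\mathrm{Ext}^i_b(M',M')$ for $i\geq1$.
* **(b)** If $K$ is algebraically closed, every block of $KN$ with defect group $D$ is a Nakayama algebra.

**Proposition 2.1.** *The answer to Question M is yes for modules in a block with cyclic defect groups.*

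*Proof.* By (a) and Theorem 0.3, we only need to see that (b) holds over every field. A selfinjective algebra $b$ is Nakayama if and only if $b/\mathrm{rad}^2b$ is selfinjective. Indeed, the latter condition makes $\mathrm{rad}P/\mathrm{rad}^2P$ simple or zero for each indecomposable projective left or right module $P$, and the converse follows from the description in Section 1. This condition can be tested over the algebraic closure of $K$, since extension of scalars preserves the radical of a group algebra. It also preserves defect groups, so (b) applies. □

The next lemma is essentially [EKM, Proposition 2.6].

**Lemma 2.2.** *Let $M$ be a non-rigid $KG$-module with $\Omega^qM\cong M$ for some $1\leq q\leq4$. Then $\mathrm{Ext}^i_{KG}(M,M)\neq0$ for all $i\geq1$.*

*Proof.* Put $e_i=\dim\underline{\mathrm{Hom}}(\Omega^iM,M)$ for $i\in\mathbb Z$. For $i\geq1$ this is the dimension of $\mathrm{Ext}^i_{KG}(M,M)$. We have $e_0,e_1\neq0$, and Tate duality says that $e_i=e_{-1-i}$. So the $q$-periodic sequence $(e_i)$ has four consecutive non-zero terms $e_{-2},e_{-1},e_0,e_1$. □

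We also need a standard fact about $p$-groups.

**Lemma 2.3.** *Let $P$ be a $p$-group and $X$ a $KP$-module. If $H^i(P,X)=0$ for some $i\geq1$, then $X$ is projective.*

*Proof.* If $I^\bullet$ is a minimal injective resolution of $X$, then $H^i(P,X)=\mathrm{Hom}_{KP}(K,I^i)$. As $K$ is the only simple module, $I^i=0$. The resolution is therefore finite, and it splits because its terms are projective. □

From now on we identify $\mathrm{Ext}^*_{KG}(M,M)$ with $H^*(G,\mathrm{End}_K(M))$, see [Ben, Proposition 3.1.8]. The first two cases of Theorem 0.2 follow much as in [EKM].

*Proof of Theorem 0.2 (1) and (2).* Let $G$ be a $p$-group. If $\mathrm{Ext}^i_{KG}(M,M)=0$ for some $i\geq1$, then $\mathrm{End}_K(M)$ is projective by Lemma 2.3, so $\mathrm{Ext}^1_{KG}(M,M)=0$.

If $G$ is abelian, write $G=P\times H$ with $P$ the Sylow $p$-subgroup. Then $KH$ is a product of fields $L_j$, so $KG\cong\prod_jL_jP$, and (1) applies to each factor. □

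Case (3) is proved at the end of the next section.

## 3. Dickson invariants and tame blocks of group algebras

Until Section 3.4, $K$ has characteristic 2 and $B$ is a block of $KG$ whose defect group $D$ is dihedral, semidihedral or generalised quaternion. We prove the following.

**Theorem 3.1.** *Let $M$ be a non-projective indecomposable $B$-module. Assume that $\mathrm{Ext}^n_{KG}(M,M)=0$ for some $n\geq3$, or that $D$ is generalised quaternion. Then $\Omega^3M\cong M$ or $\Omega^4M\cong M$.*

### 3.1. Notation and tools

We use the Mackey formula and the projection formula $\mathrm{tr}(\mathrm{res}(\alpha)\beta)=\alpha\,\mathrm{tr}(\beta)$ for the transfer [Br, III.9 and V.3], the Whitney formula for Chern classes, and three general facts.

* **(T1)** Every $B$-module $X$ is relatively $D$-projective. Thus $\mathrm{id}_X=\mathrm{tr}_D^G(\theta)$ for some $\theta\in\mathrm{End}_{KD}(X)$, and $X$ is projective if its restriction to $D$ is [Ben, Sections 3.6 and 6.1].
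* **(T2)** A $KD$-module is projective if its restrictions to all elementary abelian subgroups are projective (Chouinard [Ch]).
* **(T3)** For a finite group $E$ and a $KE$-module $X$, the $H^*(E,K)$-module $H^*(E,X)$ is finitely generated (Evens [Ev]).

Let $V$ be a Klein four group and $u,v$ a basis of $H^1(V,\mathbb F_2)$, so that $H^*(V,K)=K[u,v]$. The *Dickson invariants*
$$d_2=u^2+uv+v^2,\qquad d_3=uv(u+v)$$
are the second and third elementary symmetric functions of $u$, $v$ and $u+v$. They are fixed by $\mathrm{Aut}(V)$, and they are coprime. By a *monomial* we mean a product $d_2^jd_3^k$.

For a polynomial $f$ in $d_2,d_3$ and an elementary abelian 2-group $E$ of order at most 4, let $f_E\in H^*(E,K)$ be the pullback of $f$ along an embedding $E\to V$. Any two embeddings differ by an automorphism of $V$. Hence $f_E$ is well defined, and
$$\varphi^*(f_E)=f_{E'}\quad\text{for every injective homomorphism }\varphi:E'\to E.\tag{1}$$

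The elementary abelian subgroups of $D$ have order at most 4, as the next proof recalls. We call a monomial $f$ *realisable* if some class $\zeta\in H^*(D,K)$ of the same degree restricts to $f_E$ on every elementary abelian subgroup $E\leq D$.

### 3.2. Constructing selfextensions

**Lemma 3.2.** *The monomial $d_2^2$ and all monomials divisible by $d_3$ are realisable. In particular, there is a realisable monomial in every degree $n\geq3$.*

*Proof.* For a power of two $m\geq4$, consider the semidihedral group
$$T=\langle r,s\mid r^{2m}=s^2=1,\ srs=r^{m-1}\rangle.$$
It contains the Klein four group $V=\langle r^m,s\rangle$, the dihedral group $\langle r^2,s\rangle$ and the generalised quaternion group $\langle r^2,rs\rangle$. The last two have order $2m$. Realisability passes to subgroups, so we may assume that $D=T$.

We have $(r^js)^2=r^{jm}$ and $r^jsr^{-j}=r^{j(2-m)}s$, and $2-m$ is twice an odd number. So every involution other than the central element $r^m$ is conjugate to $s$, and $C_T(s)=V$. It follows that every elementary abelian subgroup is conjugate to a subgroup of $V$. Inner automorphisms act trivially on $H^*(T,K)$, so it suffices to find $\zeta$ with $\mathrm{res}^T_V\zeta=f$.

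It also follows that $N_T(V)/V$ has order two and exchanges $s$ and $r^ms$. Take $u,v$ dual to these two elements. Transfers to $V$ from proper subgroups vanish on cohomology with coefficients in $K$, because restriction is surjective and $\mathrm{tr}\circ\mathrm{res}$ is multiplication by an even index. For every monomial $f'$, the Mackey formula therefore gives
$$\mathrm{res}^T_V\,\mathrm{tr}_V^T(u^2vf')=(u^2v+uv^2)f'=d_3f'.$$

For $d_2^2$, induce a faithful complex linear character of $\langle r\rangle$ to get a faithful two-dimensional representation $\rho$ of $T$. On $V$, the representation $\rho\oplus\det\rho$ is the sum of the three non-trivial characters. Their first Chern classes modulo 2 are $u^2$, $v^2$ and $(u+v)^2$. So the second Chern class of $\rho\oplus\det\rho$, reduced modulo 2, restricts to $d_2^2$. □

**Lemma 3.3.** *Let $M$ be a $B$-module and $f$ a realisable monomial of degree $n$. Then some element of $\mathrm{Ext}^n_{KG}(M,M)$ restricts to $f_E\cdot\mathrm{id}_M$ on every elementary abelian subgroup $E\leq D$.*

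*Proof.* Let $\zeta$ realise $f$, and write $\mathrm{id}_M=\mathrm{tr}_D^G(\theta)$ as in (T1). We show that $\mathrm{tr}_D^G(\zeta\cdot\theta)\in H^n(G,\mathrm{End}_K(M))$ has the required property.

For $g\in G$ put $E_g=E\cap gDg^{-1}$. By (1), the conjugate class ${}^g\zeta$ and the class $f_E$ both restrict to $f_{E_g}$ on $E_g$. With $g$ running through representatives of $E\backslash G/D$, the Mackey and projection formulas give
$$\begin{aligned}
\mathrm{res}^G_E\,\mathrm{tr}_D^G(\zeta\cdot\theta)
&=\sum_g\mathrm{tr}_{E_g}^E\big(\mathrm{res}_{E_g}(f_E)\cdot{}^g\theta\big)\\
&=f_E\cdot\sum_g\mathrm{tr}_{E_g}^E({}^g\theta)
=f_E\cdot\mathrm{res}^G_E\,\mathrm{tr}_D^G(\theta)=f_E\cdot\mathrm{id}_M.\qquad\square
\end{aligned}$$

### 3.3. From a gap to periodicity

*Proof of Theorem 3.1.* Throughout, $E$ denotes an arbitrary elementary abelian subgroup of $D$.

There is a monomial $f$ with $f_E\cdot\mathrm{id}_M=0$ for all $E$. If $\mathrm{Ext}^n_{KG}(M,M)=0$ with $n\geq3$, this follows from Lemmas 3.2 and 3.3. If $D$ is generalised quaternion, then $|E|\leq2$, so $(d_3)_E=0$ and we take $f=d_3$.

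Let $x\in\mathrm{Ext}^3_{KG}(M,M)$ and $y\in\mathrm{Ext}^4_{KG}(M,M)$ be the classes that Lemma 3.3 provides for $d_3$ and $d_2^2$. Put
$$w=x^4+y^3,\qquad h=d_3^4+d_2^6.$$
Then $w$ restricts to $h_E\cdot\mathrm{id}_M$ on $E$. View $w$ as a morphism $M\to\Omega^{-12}M$ in the stable category of $B$, and let $C$ be its cone. We claim that $C$ is projective.

Since $d_2$ and $d_3$ are coprime, $h$ is coprime to both of them, and hence to $f$. So $K[u,v]/(f,h)$ has finite dimension. An embedding $E\to V$ induces a surjection $K[u,v]\to H^*(E,K)$. By (T3), this makes $H^*(E,M)$ a finitely generated $K[u,v]$-module, and $f$ annihilates it. The kernel and cokernel of multiplication by $h$ on this module are finitely generated over $K[u,v]/(f,h)$, so they have finite dimension. Therefore the map induced by $w$,
$$H^j(E,M)\xrightarrow{\ h\ }H^{j+12}(E,M)=H^j(E,\Omega^{-12}M),$$
is bijective for all large $j$.

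The long exact sequence gives $H^j(E,C)=0$ for large $j$. By Lemma 2.3, $C$ is projective over every $E$. By (T2) and (T1), $C$ is projective, as claimed.

Thus $w$ is a stable isomorphism, and $w^{-1}x^4+w^{-1}y^3=1$ in the local ring $\underline{\mathrm{End}}(M)$. One of the two summands is a unit, so $x^4$ or $y^3$ is a stable isomorphism. Then so is $x:M\to\Omega^{-3}M$ or $y:M\to\Omega^{-4}M$. □

### 3.4. Tame blocks and periodic group algebras

The characteristic $p$ is now arbitrary again. Only degree two remains, and for simple modules it can be settled over any algebra. We claim no novelty for this; compare the no loop theorem in global dimension two [GGZ].

**Lemma 3.4.** *A non-rigid simple module $S$ over an algebra $A$ satisfies $\mathrm{Ext}^2_A(S,S)\neq0$.*

*Proof.* Consider the modules with top $S$ all of whose composition factors are isomorphic to $S$. They are quotients of the projective cover of $S$, so one of them, say $X$, has maximal length. Then $\mathrm{Ext}^1_A(X,S)=0$, since the middle term of a non-split extension would be a longer module of the same kind. An embedding $S\subseteq X$ gives an exact sequence
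$$0\to\mathrm{Ext}^1_A(S,S)\to\mathrm{Ext}^2_A(X/S,S).$$
So the last group is non-zero. As $X/S$ is filtered by copies of $S$, also $\mathrm{Ext}^2_A(S,S)\neq0$. □

*Proof of Theorem 0.4.* Proposition 2.1 covers cyclic defect groups. In the other cases, degree two is covered by Lemma 3.4. If $\mathrm{Ext}^n_{KG}(S,S)=0$ for some $n\geq3$, then $S$ has period at most 4 by Theorem 3.1. This contradicts Lemma 2.2. □

*Proof of Theorem 0.2 (3).* The trivial module is periodic or projective, so its cohomology over any subgroup of $G$ has bounded dimensions. Hence $G$ has no subgroup $C_p\times C_p$, and its $p$-subgroups are cyclic or generalised quaternion [CE, XII.11]. For blocks with cyclic defect groups apply Proposition 2.1. For the other blocks apply Theorem 3.1 and Lemma 2.2. □

**Remark 3.5.** Simplicity of $S$ was used only in degree two. So every non-rigid indecomposable module $M$ in a tame block has $\mathrm{Ext}^i_{KG}(M,M)\neq0$ for all $i\geq3$.

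For a dihedral defect group $D$ we also obtain degree two. Embed $D$ in $SO(3)$. Every elementary abelian 2-subgroup of $SO(3)$ is conjugate into the diagonal subgroup $V$, on which the natural representation has total Stiefel–Whitney class $(1+u)(1+v)(1+u+v)$. Its second Stiefel–Whitney class therefore realises $d_2$, and the proof of Theorem 3.1 works for $n=2$ as well.

Hence the answer to Question M is yes for all blocks with cyclic, dihedral or generalised quaternion defect groups. We do not decide degree two for non-simple modules in semidihedral blocks, a case outside the theorems of [EKM].
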